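\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Degrees of representation growth]{The Degrees of Representation Growth of $p$-adic Analytic Groups}
\author{Claude}
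\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of representation growth of a compact $p$-adic analytic group with perfect Lie algebra is a rational number, by a theorem of Jaikin-Zapirain. We show that not every positive rational number occurs: the degrees below $1/15$ are exactly the numbers $2/n$ with $n>30$. The reason is that the degree exceeds $1/4$ whenever the Lie algebra is not semisimple. In the opposite direction, the degrees are dense in $[4/5,\infty)$. We reduce the optimality of the constant $1/4$, and the density of the degrees in all of $[1/4,\infty)$, to a conjecture on $\SL_n(\bZ_p)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $G$ be an infinite compact $p$-adic analytic group, with Lie algebra $\fg$ over $\bQ_p$. We assume throughout that $\fg=[\fg,\fg]$. This holds exactly when $G$ has finitely many continuous irreducible complex representations in each dimension, up to isomorphism, see \cite{BLMM}. The {\it representation zeta function} of $G$ is
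$$
\zeta_G(s):=\sum_{\rho\in{\rm Irr}(G)}(\dim\rho)^{-s}.
$$
Its abscissa of convergence $\alpha(G)$ is the {\it degree of representation growth} of $G$. It is unchanged on passing to an open subgroup (\cite{LL}, \S4), so we also denote it by $\alpha(\fg)$. A.~Jaikin-Zapirain proved in \cite{Ja} that $\alpha(G)$ is rational.

\medskip

Let $\cA_p$ be the set of all the numbers $\alpha(G)$, and let $\cA'_p\subseteq\cA_p$ be the set of values taken when $\fg$ is not semisimple. The rationality theorem leaves open the following realization problem.

\begin{ques}\label{quesMain}
Which numbers belong to $\cA_p$? In particular, does $\cA_p$ contain every positive rational number?
\end{ques}

In neighboring classes of groups there is no restriction of this kind. M.~Kassabov and N.~Nikolov \cite{KN} realized every positive real number as a degree of representation growth by using products of finite groups; see also \cite{KPS}. R.~Snocken \cite{Sn} realized every positive rational number by finitely generated nilpotent groups, whose representations are counted up to twisting.

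Much less is known about $\cA_p$. One has $\alpha(\SL_2(\bZ_p))=1$ by \cite{Ja} and $\alpha(\SL_3(\bZ_p))=2/3$ by \cite{AKOV1}. M.~Larsen and A.~Lubotzky \cite{LL} found that the anisotropic simple groups give the values $2/n$, and that the isotropic ones give values at least $1/15$. For non-semisimple groups, the closest work is that of J.~M.~Petschick and M.~Piccolo \cite{PP}, who study split extensions of congruence subgroups of $\SL_2$ and obtain groups of large representation growth.

Our results involve the constant
$$
\alpha_\infty:=\liminf_{n\to\infty}\alpha(\SL_n(\bZ_p)).
$$
It is finite by the work of A.~Aizenbud and N.~Avni \cite{AA}, and at most $2$ by that of N.~Budur \cite{Bu}. The lower bound in Example \ref{exAffine} below suggests its value.

\begin{conj}\label{conjLimit}
$\alpha_\infty=1/4$.
\end{conj}

We prove the following.

\begin{thm}\label{thmMain} Let $p$ be any prime.
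\begin{enumerate}
\item[(a)] If $\fg$ is not semisimple, then $\alpha(\fg)>1/4$.
\item[(b)] We have $\alpha(\fg)<1/15$ if and only if $\fg$ is a direct sum of Lie algebras $\fsl_1(D)$, with each $D$ a central division algebra of degree greater than $30$ over a finite extension of $\bQ_p$. The elements of $\cA_p$ smaller than $1/15$ are exactly the numbers $2/n$ with $n>30$.
\item[(c)] The closure of $\cA'_p$ contains $[\alpha_\infty,\infty)$, and $1/4\le\alpha_\infty\le 4/5$. If Conjecture \ref{conjLimit} holds, then the closure of $\cA'_p$ equals $[1/4,\infty)$.
\end{enumerate}
\end{thm}

Thus the second part of Question \ref{quesMain} has a negative answer. For instance, no compact $p$-adic analytic group has degree of representation growth $3/100$. The first part is answered completely only below $1/15$. We do not decide which individual rational numbers occur beyond that point, and we do not prove Conjecture \ref{conjLimit}, which enters only in the last sentence of the theorem.

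All the proofs go through the orbit method. Part (a) comes from counting the translates of a set of elliptic elements under a non-compact double coset. For part (c), we show that adjoining one copy of the natural module of $\fsl_n$ raises the degree by at most $6/(n-1)$. Section 3 illustrates these two estimates on affine groups and on groups with an anisotropic Levi factor.

\section{Proof of Theorem \ref{thmMain}}

We write $\len M=\log_p|M|$ for a finite $\bZ_p$-module $M$. Let $\Lambda\subset\fg$ be a $\bZ_p$-lattice and $\Lambda^*\subset\fg^*$ its dual. For $\omega\in\fg^*$, put
$$
\Rad(\omega)=\{x\in\Lambda\mid\omega([x,\Lambda])\subseteq\bZ_p\},\qquad d(\omega)=\len(\Lambda/\Rad(\omega)).
$$
If $(e_i)$ is a basis of $\Lambda$, then $p^{d(\omega)}$ is the largest absolute value of a minor of the matrix $(\omega([e_i,e_j]))$, the empty minor being $1$. Hence a change of $\Lambda$ changes $d$ by a bounded function.

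\begin{prop}\label{propOrbit} ${\rm (}$\cite{Ho}, \cite{Ja}${\rm )}$
The number $\alpha(\fg)$ is the infimum of the real $s$ for which
$$
I_\fg(s):=\int_{\fg^*}p^{-(1+s/2)d(\omega)}\,d\omega<\infty.
$$
\end{prop}

Indeed, the convergence of the integral does not depend on $\Lambda$. After multiplying $\Lambda$ by a large power of $p$, the orbit method matches the irreducible representations of $\exp(\Lambda)$ with the coadjoint orbits in $\fg^*/\Lambda^*$. The orbit of $\omega$ has $p^{d(\omega)}$ elements, and the corresponding representation has dimension $p^{d(\omega)/2}$. So $I_\fg(s)=\zeta_{\exp(\Lambda)}(s)$ when $\Lambda^*$ has measure $1$.

Inflation of representations shows that $\alpha(\fg)\ge\alpha(\fg')$ for every non-zero quotient $\fg'$ of $\fg$. Since zeta functions multiply in direct products, $\alpha(\fg_1\oplus\fg_2)=\max\{\alpha(\fg_1),\alpha(\fg_2)\}$.

\begin{prop}\label{propLL} ${\rm (}$\cite{LL}, Theorems 7.1 and 8.1${\rm )}$
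Let $F$ be a finite extension of $\bQ_p$. If $D$ is a central division algebra of degree $n\ge2$ over $F$, then $\alpha(\SL_1(D))=2/n$. If $S$ is an isotropic absolutely almost simple $F$-group, then every compact open subgroup $G$ of $S(F)$ has $\alpha(G)\ge1/15$.
\end{prop}

We begin with the lower bound. Let $H$ be a simply connected semisimple group over $\bQ_p$ with Lie algebra $\fh$. A {\it rational cocharacter} $\lambda$ of $H$ is a rational multiple of a cocharacter defined over $\bQ_p$. It grades every finite-dimensional $\fh$-module by rational weights. We denote by $w(\lambda)$ the sum of its positive weights on $\fh$, counted with multiplicity. In a semidirect product $\fh\ltimes V$, the module $V$ is always an abelian ideal.

\begin{lem}\label{lemLower}
Let $V$ be an $\fh$-module without trivial summands, possibly zero. Suppose that the weights of $\lambda$ on $\fh$ lie in $[-1,1]$, and that its weights on $V$ are at most $\theta\in\bQ$. Then
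$$
\alpha(\fh\ltimes V)\ge\frac{w(\lambda)+(1-\theta)\dim V}{\dim\fh}.
$$
\end{lem}

\begin{proof}
Put $N=\dim\fh$ and $v=\dim V$. Choose bases of $\fh$ and $V$ consisting of vectors $e_i$ of weights $w_i$, and let $\Lambda=\Lambda_\fh\oplus\Lambda_V$ be their span. After scaling the bases, $K=\exp(\Lambda_\fh)$ is a compact open subgroup of $H(\bQ_p)$ that preserves $\Lambda$, and hence the function $d$.

The group $H$ has an anisotropic maximal torus $T$ (\cite{PR}, Theorem 6.21). Identify $\fh^*$ with $\fh$ by the Killing form. Choose a non-empty compact open set $U_0$ of regular elements of ${\rm Lie}(T)$, and let $U=K\cdot U_0$. This is a compact open subset of $\fh^*$. An element of $H(\bQ_p)$ that carries one point of $U_0$ to another normalizes $T$. Therefore
\begin{equation}\label{eqTransporter}
hU\cap U\ne\emptyset\quad\Longrightarrow\quad h\in C:=K\cdot N_H(T)(\bQ_p)\cdot K,
\end{equation}
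and $C$ is compact.

Let $a$ run over the positive integers for which $a\lambda$ is a cocharacter and $a\theta\in\bZ$. The implied constants below do not depend on $a$. Put
$$
g=(a\lambda)(p),\qquad \Omega=p^{-2a}U\times p^{-(1-\theta)a}\Lambda_V^*\subset\fh^*\oplus V^*.
$$
The set $\Omega$ is $K$-stable, and its measure is a constant multiple of $p^{a(2N+(1-\theta)v)}$. The number of cosets $hK$ contained in $KgK$ is
$$
[K:K\cap gKg^{-1}]=[\Lambda_\fh:\Lambda_\fh\cap g\Lambda_\fh]=p^{aw(\lambda)}.
$$
The corresponding sets $h\Omega$ have the same measure as $\Omega$, since $H$ is semisimple. By (\ref{eqTransporter}), a point lies in at most $|C/K|$ of them. It follows that
\begin{equation}\label{eqVolume}
{\rm vol}(Kg\Omega)\gg p^{a(2N+(1-\theta)v+w(\lambda))}.
\end{equation}

Set $b_i=1+w_i\ge0$ if $e_i\in\fh$, and $b_i=w_i-\theta\le0$ if $e_i\in V$. For $\omega=g\omega_0$ with $\omega_0\in\Omega$, we have
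$$
|\omega([e_i,e_j])|=p^{a(w_i+w_j)}|\omega_0([e_i,e_j])|\ll p^{a(b_i+b_j)}.
$$
The weights on $\fh$ add up to zero, so the positive $b_i$ add up to $N$. Thus every minor of this matrix has absolute value $\ll p^{2aN}$. By $K$-invariance, $d\le2aN+O(1)$ on all of $Kg\Omega$. Together with (\ref{eqVolume}), this gives, for $s\ge0$,
$$
I_{\fh\ltimes V}(s)\gg p^{a(w(\lambda)+(1-\theta)v-sN)}.
$$
The lemma follows on letting $a\to\infty$.
\end{proof}

The next two lemmas control the effect of adjoining a natural module.

\begin{lem}\label{lemCount}
Let $n\ge5$, and let $R\subseteq\fsl_n(\bZ_p)$ be a sublattice of index at most $p^d$. Put $A=(\bQ_p/\bZ_p)^n$. Then
$$
\sum_{\xi\in A}p^{-2\len(R\xi)}\le (1-p^{-1/8})^{-1}\,p^{3d/(n-1)}.
$$
\end{lem}

\begin{proof}
Let $W\subset A$ be a finite submodule. Since $A$ is injective, the restriction map from $M_n(\bZ_p)={\rm End}(A)$ to $\Hom(W,A)$ is onto, and its target has length $n\len W$. The cokernel of its restriction to $\fsl_n(\bZ_p)$ is cyclic and killed by $|W|$. So the image of $\fsl_n(\bZ_p)$ has length at least $(n-1)\len W$, and the image $R|_W$ of $R$ satisfies
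\begin{equation}\label{eqRestrict}
\len(R|_W)\ge(n-1)\len W-d.
\end{equation}

Fix an integer $e\ge0$, and put
$$
X_e=\{\xi\in A\mid\len(R\xi)\le e\},\qquad h=\left\lfloor\frac{3e}{2(n-1)}\right\rfloor+1.
$$
Starting from $W_0=0$, choose $\xi_i\in X_e$, for as long as possible, so that $W_i=W_{i-1}+\bZ_p\xi_i$ satisfies $\len(W_i/W_{i-1})\ge h$. An element of $R|_{W_r}$ is determined by its values on $\xi_1,\ldots,\xi_r$. Hence
$$
\len(R|_{W_r})\le re\le\tfrac23(n-1)rh\le\tfrac23(n-1)\len W_r.
$$
By (\ref{eqRestrict}), $\len W_r\le3d/(n-1)$. The process therefore stops at some $W_r$, and then $p^{h-1}X_e\subseteq W_r$. Since $n\ge5$, we obtain
$$
|X_e|\le p^{n(h-1)}|W_r|\le p^{15e/8+3d/(n-1)}.
$$
It remains to multiply by $p^{-2e}$ and sum over $e$.
\end{proof}

\begin{lem}\label{lemStep}
Let $n\ge5$, and let the perfect Lie algebra $\fg$ act on $V=\bQ_p^n$ through a surjection $\fg\to\fsl_n(\bQ_p)$. Then
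$$
\alpha(\fg)\le\alpha(\fg\ltimes V)\le\alpha(\fg)+\frac{6}{n-1}.
$$
\end{lem}

\begin{proof}
The first inequality holds because $\fg$ is a quotient of $\fg\ltimes V$. For the second, choose a lattice $\Lambda\subset\fg$ with image $\fsl_n(\bZ_p)$, let $L=\bZ_p^n$, and use the lattice $\Lambda\oplus L$ in $\fg\ltimes V$. Fix $\omega\in\fg^*$ and $\xi\in V^*$. Put $R=\Rad(\omega)$ and
$$
S=\{x\in\Lambda\mid\xi(xL)\subseteq\bZ_p\},\qquad S^\perp=\{x\in\Lambda\mid\omega([x,S])\subseteq\bZ_p\}.
$$
Let $b=\len(\Lambda/S)$ and $e=\len(R/(R\cap S))$, so that $e$ is the length of $R\xi$ in $V^*/L^*$. We claim that
\begin{equation}\label{eqGain}
d(\omega,\xi)\ge d(\omega)+2e.
\end{equation}

A pair $(x,u)\in\Lambda\oplus L$ lies in $\Rad(\omega,\xi)$ exactly when $x\in S$ and $\omega([x,y])-\xi(yu)\in\bZ_p$ for all $y\in\Lambda$. So the projection of $\Rad(\omega,\xi)$ to $\Lambda$ lies in $S\cap S^\perp$. Its intersection with $L$ is the right kernel of the pairing $\Lambda\times L\to\bQ_p/\bZ_p$ given by $\xi(yu)$. The left kernel is $S$, so this intersection has index $p^b$ in $L$. Thus
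$$
d(\omega,\xi)\ge b+\len(\Lambda/(S\cap S^\perp)).
$$
Since $\omega$ induces a perfect pairing on $\Lambda/R$, we have
$$
\len((S\cap S^\perp)/(S\cap R))\le\len(S^\perp/R)=\len(\Lambda/(S+R))=b-e.
$$
Also $\len(\Lambda/(S\cap R))=d(\omega)+e$. These three relations give (\ref{eqGain}).

The image of $R$ in $\fsl_n(\bZ_p)$ has index at most $p^{d(\omega)}$, and it acts on $V^*/L^*$ by negative transposes. For $s\ge0$, (\ref{eqGain}) and Lemma \ref{lemCount} therefore give
$$
\int_{V^*}p^{-(1+s/2)d(\omega,\xi)}\,d\xi\ll p^{-(1+s/2)d(\omega)+3d(\omega)/(n-1)},
$$
uniformly in $\omega$. Hence $I_{\fg\ltimes V}(s)\ll I_\fg(s-6/(n-1))$, and Proposition \ref{propOrbit} applies.
\end{proof}

Finally, we bound $\alpha_\infty$. For an associative algebra $Z$, let $[Z,Z]$ be the linear span of the commutators. The next proof uses the standard degeneration of a matrix algebra to a torus-stable one.

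\begin{lem}\label{lemAlgebra}
Let $k$ be a field and $Z\subsetneq M_n(k)$ a unital subalgebra of codimension $c$. Then
$$
\dim(Z/[Z,Z])-1\le\left(\frac25+\frac4n\right)c.
$$
\end{lem}

\begin{proof}
Give the matrix unit $E_{ij}$ degree $2^i-2^j$. The leading terms of the elements of $Z$ span a graded unital subalgebra $Z_0$ of the same dimension. Moreover $[Z_0,Z_0]$ lies in the span of the leading terms of $[Z,Z]$. So we may assume that $Z=Z_0$. Then $Z$ is spanned by diagonal matrices and by some off-diagonal matrix units. Write $i\preceq j$ if $i=j$ or $E_{ij}\in Z$. This is a preorder. Let $t$ be the number of its equivalence classes. We have $t\ge2$, since $Z$ is proper. Each unordered pair of inequivalent indices accounts for a matrix unit missing from $Z$, so
\begin{equation}\label{eqClasses}
c\ge n(t-1)/2.
\end{equation}

The classes with one element form a partially ordered set $P$, of size $m\le t$. Let $u$ be its number of covering relations, and $q$ its number of unordered incomparable pairs. Counting missing matrix units again, we get $c\ge\binom m2+q$.

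If $i\ne j$ are equivalent, then $E_{ii}\in Z$ and $E_{ii}-E_{jj}\in[Z,Z]$. In that case every off-diagonal matrix unit of $Z$ in row or column $i$ is a commutator. Also $E_{ij}=[E_{il},E_{lj}]$ if $i\prec l\prec j$ in $P$. Therefore
$$
\dim(Z/[Z,Z])\le t+u.
$$

The graph of covering relations has no triangles, so $u\le m^2/4$ by Mantel's theorem. We claim that also $u\le2q+m$. Let $u^+(i)$ and $u^-(i)$ be the numbers of elements covering $i$ and covered by $i$. Let $q(i)$ be the number of elements equal to $i$ or incomparable with it. If $j$ covers $i$, then $q(j)\ge u^+(i)$ and $q(i)\ge u^-(j)$. Hence
$$
2u\le\sum_{j\text{ covers }i}\left(\frac{u^+(i)}{u^-(j)}+\frac{u^-(j)}{u^+(i)}\right)\le2\sum_{i\in P}q(i)=2(2q+m),
$$
as claimed. The two bounds on $u$ give
$$
\frac52u=2u+\frac u2\le\frac{m^2}2+q+\frac m2\le c+t.
$$
Since $t\le2(t-1)$, we obtain $t+u-1\le\frac25c+2(t-1)$. We conclude by (\ref{eqClasses}).
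\end{proof}

\begin{lem}\label{lemSLn}
If $n\ge2$ is prime to $p$, then $\alpha(\SL_n(\bZ_p))\le4/5+8/n$.
\end{lem}

\begin{proof}
We lift matrices one level at a time and keep track of the reductions of their centralizers, as in the theory of shadows of \cite{AKOV2}. The lattice $\Lambda=\fsl_n(\bZ_p)$ is self-dual for the trace form, and $M_n(\bZ_p)=\Lambda\oplus\bZ_p$. A non-zero class $\omega\in\fg^*/\Lambda^*$ has the form $p^{-m}A$, with $m\ge1$ and $A\in\Lambda/p^m\Lambda$ not divisible by $p$. For $1\le e\le m$, let $Z_e$ be the image in $M_n(\bF_p)$ of
$$
\{X\in M_n(\bZ_p)\mid[A,X]\equiv0\bmod p^e\}.
$$
This is a unital subalgebra that depends only on $A$ modulo $p^e$. It is proper, since $A$ is not scalar modulo $p$. The numbers $c_e=\codim Z_e$ form a non-decreasing sequence of positive integers. The Smith normal form of ${\rm ad}(A)$ shows that $d(\omega)=c_1+\cdots+c_m$.

Fix $A$ modulo $p^e$. Suppose that two lifts $A_1$ and $A_2=A_1+p^eY$ modulo $p^{e+1}$ both have $Z_{e+1}=Z_e$. Given $x_1,x_2\in Z_e$, choose lifts $X_i$ with $[A_i,X_i]\equiv0\bmod p^{e+1}$. Then $\tr(A_i[X_1,X_2])\equiv0\bmod p^{e+1}$ for $i=1,2$. Subtracting, we find $\tr(Y[x_1,x_2])=0$ in $\bF_p$. So the number of lifts with $c_{e+1}=c_e$ is at most
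$$
p^{n^2-1-\dim[Z_e,Z_e]}\le p^{(1+\gamma)c_{e+1}},\qquad\gamma=\frac25+\frac4n,
$$
by Lemma \ref{lemAlgebra}. There are fewer than $n^2$ indices $e$ with $c_{e+1}\ne c_e$. At each of them, and at the first level, there are at most $p^{n^2}$ choices. Thus the number of $A$ with a given sequence $(c_1,\ldots,c_m)$ is at most $p^{n^4+(1+\gamma)\sum c_e}$. There are at most $(m+1)^{n^2}$ sequences, and $\sum c_e\ge m$. For $s>2\gamma$ it follows that
$$
I_\fg(s)\ll1+\sum_{m\ge1}(m+1)^{n^2}p^{-(s/2-\gamma)m}<\infty.
$$
\end{proof}

With these estimates in hand, we turn to the three parts of the theorem.

\begin{proof}[Proof of part (a) of Theorem \ref{thmMain}]
Let $\mathfrak r\ne0$ be the radical of $\fg$, and let $V$ be an irreducible quotient of $\mathfrak r/[\mathfrak r,\mathfrak r]$ as a module over a Levi factor. It is non-trivial because $\fg$ is perfect. After dividing also by the simple factors that act trivially on $V$, we may assume that $\fg=\fh\ltimes V$, with $\fh$ semisimple and $V$ faithful and irreducible. Put $N=\dim\fh$ and $v=\dim V$. If $4v>N$, then Lemma \ref{lemLower} with $\lambda=0$ and $\theta=0$ gives the result. So assume that $4v\le N$.

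Over $\overline{\bQ}_p$, the module $V$ is a sum of, say, $e$ irreducible modules, all Galois conjugate. Write one of them as $W_1\otimes\cdots\otimes W_r$, where the $W_i$ are non-trivial irreducible modules over distinct simple factors $\fs_i$, of dimensions $n_1\ge\cdots\ge n_r\ge2$. Put $n=n_1$ and $m=n_2\cdots n_r$. Then $v=enm$, and $N\le e\sum_i\dim\fs_i$ by faithfulness. Hence
$$
4nm\le\sum_i\dim\fs_i.
$$
If $r\ge2$, then $\sum_{i>1}\dim\fs_i\le\sum_{i>1}n_i^2\le n_2m\le nm$. This gives $n^2>\dim\fs_1\ge3nm\ge6n$, and so $n_2\le m<n/3$. For every $r$, we thus have
\begin{equation}\label{eqSmall}
\dim\fs_1\ge4n,\qquad\sum_{i>1}\dim\fs_i\le\frac{nm}3.
\end{equation}
The irreducible modules of dimension smaller than that of the simple Lie algebra are listed in \cite{AVE}. By that list, the first inequality forces $W_1$ to be the natural module, or its dual, of $\fsl_n$ with $n\ge5$, of $\mathfrak{sp}_n$ with $n\ge8$, or of $\mathfrak{so}_n$ with $n\ge9$. These algebras have no non-trivial module of dimension less than $n$. So no $\fs_i$ with $i>1$ is Galois conjugate to $\fs_1$.

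Write $\fh=\fh_1\oplus\fh'$, where $\fh_1$ is the $\bQ_p$-simple factor that gives rise to $\fs_1$. By (\ref{eqSmall}), $\dim\fh'\le v/3$. The algebra $\fh_1$ is absolutely simple over an extension $F$ of $\bQ_p$, of degree $f$, say. Since $V$ is isotypic as an $\fh_1$-module, it is a multiple of the irreducible $\fh_1$-module over $\bQ_p$ that contains $W_1$. We will find a rational cocharacter $\lambda$ of this factor, with weights in $[-1,1]$ on $\fh$ and at most $1/2$ on $V$, such that
\begin{equation}\label{eqDefect}
\tfrac14\dim\fh_1-w(\lambda)\le\tfrac14v.
\end{equation}
This is enough, since Lemma \ref{lemLower} then gives
$$
N\alpha(\fg)\ge w(\lambda)+\frac v2\ge\frac{\dim\fh_1+v}4>\frac N4.
$$
By the classification of classical groups over $p$-adic fields (\cite{Ti}, or \cite{PR}, Chapters 2 and 6), there are two cases.

\smallskip

In the first case, $\fh_1=\fsl_l(D)$ for a central division algebra $D$ of degree $\delta$ over $F$, and $n=l\delta$. Replacing $D$ by its opposite if necessary, we may assume that $V$ is a multiple of $D^l$. So $v\ge f\delta^2$. Let $k=\lfloor l/2\rfloor$. Let $\lambda$ have weight $k/l-1$ on $k$ coordinates of $D^l$, and weight $k/l\le1/2$ on the others. Then
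$$
w(\lambda)=fk(l-k)\delta^2\ge f(n^2-\delta^2)/4,
$$
which implies (\ref{eqDefect}).

\smallskip

In the second case, $\fh_1$ is the Lie algebra of the special isometry group of a non-degenerate hermitian or skew-hermitian space. The space is defined over $F$, over a quadratic extension of $F$, or over the quaternion division algebra over $F$, and $V$ is a multiple of it. Take a Witt decomposition $X\oplus X_0\oplus X'$, with $X$ and $X'$ totally isotropic and $X_0$ anisotropic. Let $\lambda$ have weights $1/2$, $0$, $-1/2$ on the three summands. On $W_1$ these weights have multiplicities $x,n_0,x$, with $n=2x+n_0$. The known dimensions of anisotropic spaces give $n_0\le2$ in the unitary and symplectic types, $n_0\le4$ for quadratic forms, and $n_0\le6$ in the quaternionic orthogonal type. Reading off the weights on $W_1\otimes W_1^*$, $S^2W_1$ and $\wedge^2W_1$, we get:
$$
\begin{array}{c|c|c}
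\fs_1& w(\lambda)/f&(\frac14\dim\fh_1-w(\lambda))/f\\[2pt] \hline
\fsl_n& x(x+n_0)&(n_0^2-1)/4\\[2pt]
\mathfrak{sp}_n& x(x+n_0+1)/2&(n_0^2+2n_0-n)/8\\[2pt]
\mathfrak{so}_n& x(x+n_0-1)/2&(n_0^2-2n_0+n)/8
\end{array}
$$
Outside the quaternionic orthogonal type, the last column is at most $n/4$ in our range of $n$, and $v\ge fn$. In that type it is at most $(n+24)/8\le n/2$, and $v\ge2fn$. This proves (\ref{eqDefect}).
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{thmMain}]
Suppose that $\alpha(\fg)<1/15$. By part (a), $\fg$ is semisimple, so $\alpha(\fg)$ is the largest of the degrees of its simple factors. Each factor is the Lie algebra of a simply connected absolutely almost simple group over a finite extension of $\bQ_p$. By Proposition \ref{propLL}, that group is anisotropic. It is therefore of the form $\SL_1(D)$, by Kneser's theorem (\cite{PR}, Theorem 6.5). Proposition \ref{propLL} now gives $\alpha(\fg)=2/n$, where $n$ is the least degree of these division algebras, and so $n>30$. The converse follows from the same proposition. Every $n>30$ occurs, since $\bQ_p$ has central division algebras of all degrees.
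\end{proof}

\begin{proof}[Proof of part (c) of Theorem \ref{thmMain}]
For $n\ge5$ and $k\ge0$, let
$$
\alpha_{n,k}=\alpha\bigl(\SL_n(\bZ_p)\ltimes(\bZ_p^n)^k\bigr).
$$
Then $\alpha_{n,k}\in\cA'_p$ for $k\ge1$. By Lemma \ref{lemStep},
$$
0\le\alpha_{n,k+1}-\alpha_{n,k}\le\frac6{n-1}.
$$
By Lemma \ref{lemLower} with $\lambda=0$, we have $\alpha_{n,k}\ge kn/(n^2-1)$, which tends to infinity with $k$. So every real number $y\ge\alpha_{n,0}$ lies within $6/(n-1)$ of $\cA'_p$. If $y>\alpha_\infty$, this applies to infinitely many $n$. Hence the closure of $\cA'_p$ contains $[\alpha_\infty,\infty)$.

Lemma \ref{lemSLn} gives $\alpha_\infty\le4/5$. By part (a), the closure of $\cA'_p$ is contained in $[1/4,\infty)$. This yields both $\alpha_\infty\ge1/4$ and the last assertion.
\end{proof}

\begin{rem}
The proof of part (c) is effective. If $n\ge5$ is prime to $p$, then every real number $y\ge4/5+8/n$ lies within $6/(n-1)$ of some $\alpha_{n,k}$ with $1\le k\le yn+1$.
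\end{rem}

\begin{rem}
By part (a), every element of $\cA_p$ that is at most $1/4$ is the degree of a simple Lie algebra. In this range, Question \ref{quesMain} is therefore a question about simple groups alone. In particular, any improvement of the constant $1/15$ in Proposition \ref{propLL}, up to $1/4$, extends part (b) to the corresponding larger interval.
\end{rem}

\section{Examples}

We first optimize Lemma \ref{lemLower} for the groups that appear in the proof of part (c).

\begin{example}\label{exAffine}
Let $0\le k\le n$. For an integer $x$ with $0\le x<n$, let $\lambda$ have weight $x/n-1$ on $x$ coordinates of $\bQ_p^n$ and weight $\theta=x/n$ on the others. The numerator in Lemma \ref{lemLower} is then $x(n-x)+k(n-x)$. Taking $x=\lfloor(n-k)/2\rfloor$, we get
$$
\alpha\bigl(\SL_n(\bZ_p)\ltimes(\bZ_p^n)^k\bigr)\ge\frac{\lfloor(n+k)^2/4\rfloor}{n^2-1}.
$$
For $k=0$ the right-hand side tends to $1/4$, the value in Conjecture \ref{conjLimit}. For $k=1$ and $n\ge5$, we have
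$$
\frac14<\alpha\bigl(\SL_n(\bZ_p)\ltimes\bZ_p^n\bigr)\le\alpha(\SL_n(\bZ_p))+\frac6{n-1}.
$$
So, if the conjecture holds, the special affine groups already show that the constant in Theorem \ref{thmMain} (a) cannot be raised.
\end{example}

One might try to fill the gaps between the numbers $2/n$ by adjoining modules to $\fsl_1(D)$. The next example shows how far Lemma \ref{lemStep} is from holding for these forms of $\fsl_n$.

\begin{example}\label{exDivision}
Let $D$ be a central division algebra of degree $n\ge2$ over $\bQ_p$. The natural module of $\fsl_n$ does not descend to $\fsl_1(D)$, and its smallest multiple that does is $D$ itself. Lemma \ref{lemLower} with $\lambda=0$ gives
$$
\alpha(\fsl_1(D)\ltimes D)\ge\frac{n^2}{n^2-1}>1,
$$
although $\alpha(\fsl_1(D))=2/n$. Letting a second copy of $\fsl_1(D)$ act on the right, we obtain in the same way
$$
\alpha\bigl((\fsl_1(D)\oplus\fsl_1(D))\ltimes D\bigr)\ge\frac{n^2}{2(n^2-1)}>\frac12.
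$$
Here again the Levi factor has degree $2/n$.
\end{example}

\begin{thebibliography}{AKOV2}

\bibitem[AA]{AA} A.~Aizenbud and N.~Avni, Representation growth and rational singularities of the moduli space of local systems, Invent. Math. 204 (2016).

\bibitem[AVE]{AVE} E.~M.~Andreev, E.~B.~Vinberg, and A.~G.~Elashvili, Orbits of greatest dimension in semi-simple linear Lie groups, Funct. Anal. Appl. 1 (1967).

\bibitem[AKOV1]{AKOV1} N.~Avni, B.~Klopsch, U.~Onn, and C.~Voll, Representation zeta functions of compact $p$-adic analytic groups and arithmetic groups, Duke Math. J. 162 (2013).

\bibitem[AKOV2]{AKOV2} N.~Avni, B.~Klopsch, U.~Onn, and C.~Voll, Similarity classes of integral $p$-adic matrices and representation zeta functions of groups of type $A_2$, Proc. Lond. Math. Soc. 112 (2016).

\bibitem[BLMM]{BLMM} H.~Bass, A.~Lubotzky, A.~R.~Magid, and S.~Mozes, The proalgebraic completion of rigid groups, Geom. Dedicata 95 (2002).

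\bibitem[Bu]{Bu} N.~Budur, Rational singularities, quiver moment maps, and representations of surface groups, Int. Math. Res. Not. (2021).

\bibitem[Ho]{Ho} R.~Howe, Kirillov theory for compact $p$-adic groups, Pacific J. Math. 73 (1977).

\bibitem[Ja]{Ja} A.~Jaikin-Zapirain, Zeta function of representations of compact $p$-adic analytic groups, J. Amer. Math. Soc. 19 (2006).

\bibitem[KN]{KN} M.~Kassabov and N.~Nikolov, Cartesian products as profinite completions, Int. Math. Res. Not. (2006).

\bibitem[KPS]{KPS} B.~Klopsch, M.~Piccolo, and B.~Sp\"ath, Representation growth of quasi-semisimple profinite groups, arXiv:2604.21720.

\bibitem[LL]{LL} M.~Larsen and A.~Lubotzky, Representation growth of linear groups, J. Eur. Math. Soc. 10 (2008).

\bibitem[PP]{PP} J.~M.~Petschick and M.~Piccolo, Representation zeta functions of split extensions of $\SL_2^m(\mathcal O)$, arXiv:2602.13027.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

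\bibitem[Sn]{Sn} R.~Snocken, {\it Zeta functions of groups and rings}, Ph.D. thesis, University of Southampton, 2012.

\bibitem[Ti]{Ti} J.~Tits, Classification of algebraic semisimple groups, in {\it Algebraic groups and discontinuous subgroups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966.

\end{thebibliography}

\end{document}
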